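\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\minimatrix}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[A short proof of the Garcia--Tener theorem]
{Matrices unitarily equivalent to their transposes:\\
a short proof of the Garcia--Tener theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia and Tener showed that a complex matrix which is unitarily equivalent to
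its transpose splits into blocks of three types. We give a short,
self-contained proof of their theorem, including the bounds on the sizes of the
blocks. The hardest step, the reducibility of skew-Hamiltonian matrices of size
at most $6$, originally required a computer. Here it is settled by writing down
four vectors which span a reducing subspace.
\end{abstract}

\maketitle

\section{Introduction}

Must a square complex matrix $T$ be unitarily equivalent to its transpose $T^t$
(UET)? Halmos posed this question in \cite[Pr.~159]{Halmos} and answered it in
the negative with the matrix
\begin{equation*}
  \begin{pmatrix} 0&1&0\\ 0&0&2\\ 0&0&0 \end{pmatrix}.
\end{equation*}
The obvious matrices which are UET are those unitarily equivalent to a complex
symmetric matrix (UECSM). Vermeer \cite[Ex.~3]{Vermeer} found an $8\times 8$
example which is not of this kind, and Garcia and Tener \cite{GT} then
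classified all matrices which are UET. The purpose of this note is to prove
their classification in a simple way. Its statement involves one more family of
matrices.

\begin{Definition}
A \emph{skew-Hamiltonian matrix} (SHM) is a matrix
\begin{equation*}
  S=\minimatrix{A}{B}{D}{A^t},
  \qquad A,B,D\in M_d(\C),\quad B^t=-B,\quad D^t=-D.
\end{equation*}
We abbreviate ``unitarily equivalent to an SHM'' to UESHM.
\end{Definition}

The SHMs of a given size form a vector space which contains $I$ and is closed
under adjoints. Comparing blocks shows that
\begin{equation}\label{eq-SHM}
  \text{$S$ is an SHM}
  \iff S\Omega=\Omega S^t
  \iff (\Omega S)^t=-\Omega S,
  \qquad \Omega=\minimatrix{0}{I}{-I}{0}.
\end{equation}
We write $\cong$ for unitary equivalence. A subspace \emph{reduces}
$T\in M_n(\C)$ if it is invariant under $T$ and $T^*$, and $T$ is
\emph{irreducible} if only $\{0\}$ and $\C^n$ reduce it. Equivalently, $T$ is not
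unitarily equivalent to a direct sum of two smaller matrices.

\begin{Theorem}[Garcia--Tener]\label{TheoremMain}
For $T\in M_n(\C)$ to be UET, it is necessary and sufficient that $T$ be
unitarily equivalent to a direct sum in which each summand has one of the
following types:
\begin{enumerate}\addtolength{\itemsep}{0.4\baselineskip}
  \item[I.] an irreducible complex symmetric matrix;
  \item[II.] an irreducible skew-Hamiltonian matrix;
  \item[III.] a matrix $A\oplus A^t$, where $A$ is irreducible and is neither
  UECSM nor UESHM.
\end{enumerate}
A matrix of type II has size at least $8\times 8$, and a matrix of type III has
size at least $6\times 6$. Matrices of different types are never unitarily
equivalent.
\end{Theorem}

The proof in \cite{GT} has two laborious parts. The first produces the
decomposition. It brings a unitary $U$ with $T=UT^tU^*$ to a normal form under
congruence, and then splits the resulting blocks by a case analysis of
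projections. We replace all of this by a count of irreducible summands
(Proposition~\ref{PropositionPairing}). The idea is classical: it is how
representations are sorted into real, quaternionic and complex types, following
Frobenius and Schur \cite{FS} (see also Dyson \cite{Dyson}). Related
decompositions of Hilbert space operators appear in \cite{GJZ,GZ}. The
elementary facts in Section~\ref{SectionBlocks} are known, and we reprove them by
essentially the known arguments.

The second part is the size bound for type II, which does not follow from such
general principles. In \cite[Sect.~6]{GT} the $4\times4$ case is handled with a
singular value decomposition. The $6\times 6$ case is reduced to $30$ real
equations in $21$ unknowns, whose rank is computed symbolically in
\texttt{Mathematica}. Two results obtained for other purposes offer different
routes to this bound. Van Luijk and Wilming \cite[Lem.~B.5]{vLW} show that the
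Jordan algebra of $3\times3$ quaternionic Hermitian matrices is not generated by
two elements, by reducing to matrices over one copy of $\C$ in the quaternions.
To argue in this way here, one passes from $\C^6$ to $\mathbb{H}^3$, applies the
quaternionic spectral theorem to $\operatorname{Re}T$, normalizes the entries of
$\operatorname{Im}T$, and translates back. Alternatively, one can use the fact
that three alternating forms on $\C^6$ vanish on a common three-dimensional
subspace. This is a case of a theorem of Buhler, Gupta and Harris \cite{BGH},
which rests on the algebraic geometry of Grassmannians.

Our contribution is a direct argument which needs none of these tools and no
change of basis. If $T$ is an SHM of size at most $6$, then for a suitable
eigenvector $v$ of $T$ the subspace
\begin{equation}\label{eq-FourVectors}
  \spn\{v,\ T^*v,\ TT^*v,\ (T^*)^2v\}
\end{equation}
is proper and reduces $T$. The vector $v$ is found by solving one quadratic
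equation, and the sizes $2$, $4$ and $6$ are treated together
(Section~\ref{SectionSmall}). All citations in this note are for credit only;
the proofs use nothing beyond basic linear algebra.

\section{Two consequences of Theorem \ref{TheoremMain}}

We postpone the proof of Theorem~\ref{TheoremMain} to
Section~\ref{SectionProof} and first recover the threshold found in \cite{GT}.
Neither corollary is used later.

\begin{Corollary}
For $n\le 7$, a matrix in $M_n(\C)$ is UET if and only if it is UECSM.
\end{Corollary}

\begin{proof}
A matrix of this size which is UET has no summand of type II. Each summand $S$
of type I or III satisfies $SU=US^t$ for a symmetric unitary $U$, namely $I$ or
$\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. The same is then
true of their direct sum, which is UECSM by Lemma~\ref{LemmaSigns}. That lemma
also gives the converse.
\end{proof}

\begin{Corollary}
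For every $n\ge 8$, some matrix in $M_n(\C)$ is UET but not UECSM.
\end{Corollary}

\begin{proof}
Let $S$ be the irreducible $8\times 8$ SHM constructed in
Proposition~\ref{PropositionExample}. Its Hermitian part $H$ is real, diagonal
and invertible. The matrix $T=S\oplus 0_{n-8}$ is UET. If it were UECSM, then
$T=UT^tU^*$ for a symmetric unitary $U$ by Lemma~\ref{LemmaSigns}. Taking
Hermitian parts shows that $U$ commutes with $H\oplus 0$, so $U=U_1\oplus U_2$
with $U_1\in M_8(\C)$. Then $SU_1=U_1S^t$, so $S$ is UECSM, contrary to
Proposition~\ref{PropositionDichotomy}.
\end{proof}

\section{Building blocks of types I and II: a choice of sign}\label{SectionBlocks}

A matrix $T$ is UET precisely when the equation
\begin{equation}\label{eq-UET}
  TU=UT^t
\end{equation}
has a unitary solution $U$. The symmetry of $U$ distinguishes the first two
types. The following lemma is contained in \cite[Lems.~3.2, 4.4]{GT}, and its
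symmetric half goes back to \cite[Thm.~3]{Vermeer}.

\begin{Lemma}\label{LemmaSigns}
A matrix $T\in M_n(\C)$ is UECSM (respectively, UESHM) if and only if
\eqref{eq-UET} has a unitary solution with $U^t=U$ (respectively, $U^t=-U$).
\end{Lemma}

\begin{proof}
Put $(\varepsilon,E)=(1,I)$ in the first case and $(\varepsilon,E)=(-1,\Omega)$
in the second. For unitary $Q$, the matrix $S=Q^*TQ$ satisfies $SE=ES^t$ if and
only if $U=QEQ^t$ satisfies \eqref{eq-UET}. Such a $U$ is unitary with
$U^t=\varepsilon U$. It therefore suffices to show that every unitary $U$ with
$U^t=\varepsilon U$ has this form, that is, that $U\overline{Q}=QE$ for some
unitary $Q$.

The conjugate-linear map $Kx=U\overline{x}$ satisfies $K^2=\varepsilon I$ and
$\inner{Kx,Ky}=\inner{y,x}$. Hence the orthogonal complement of a $K$-invariant
subspace is $K$-invariant.

Suppose that $\varepsilon=1$. For $x\neq 0$, the vectors $x+Kx$ and $i(x-Kx)$ are
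fixed by $K$ and are not both zero. Normalizing a nonzero one and repeating in
its orthogonal complement, we obtain an orthonormal basis with $Kq_j=q_j$. Take
$Q=(q_1|\cdots|q_n)$.

Suppose that $\varepsilon=-1$. Then
$\inner{x,Kx}=\inner{K^2x,Kx}=-\inner{x,Kx}$, so for each unit vector $x$ the pair
$x,Kx$ is an orthonormal basis of a $K$-invariant plane. Repeating in the
orthogonal complement, we find that $n=2d$ and obtain an orthonormal basis
$q_1,Kq_1,\ldots,q_d,Kq_d$. Take $Q=(Kq_1|\cdots|Kq_d|q_1|\cdots|q_d)$.
\end{proof}

For square matrices $A$ and $B$, possibly of different sizes, let
\begin{equation*}
  \Hom(A,B)=\{Z : ZA=BZ,\ ZA^*=B^*Z\}.
\end{equation*}
The dimension of this space depends only on the unitary equivalence classes of
$A$ and $B$.

\begin{Lemma}[Schur]\label{LemmaSchur}
For irreducible $A$ and $B$, the dimension of $\Hom(A,B)$ is $1$ if $A\cong B$
and $0$ otherwise.
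\end{Lemma}

\begin{proof}
Each eigenspace of a matrix in $\Hom(A,A)$ reduces $A$, so $\Hom(A,A)=\C I$. This
settles the case $A\cong B$. If $0\ne Z\in\Hom(A,B)$, then $Z^*Z\in\Hom(A,A)$ and
$ZZ^*\in\Hom(B,B)$ are nonzero scalar matrices. Thus $Z$ is a multiple of a
unitary matrix, and $A\cong B$.
\end{proof}

The two lemmas yield the dichotomy of \cite[Prop.~5.4]{GT}.

\begin{Proposition}\label{PropositionDichotomy}
An irreducible matrix which is UET is either UECSM or UESHM, but not both.
\end{Proposition}

\begin{proof}
Let $T$ be such a matrix. The unitary solutions of \eqref{eq-UET} lie in
$\Hom(T^t,T)$, so by Lemma~\ref{LemmaSchur} they are all multiples of one of
them, say $U$. Transposing \eqref{eq-UET} shows that $U^t$ is a solution as well.
Hence $U^t=\varepsilon U$ for a scalar $\varepsilon$, and transposing again gives
$\varepsilon^2=1$. The unitary solutions are therefore all symmetric or all
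skew-symmetric, and Lemma~\ref{LemmaSigns} applies.
\end{proof}

\section{Building blocks of type III: pairing $A$ with $A^t$}

An irreducible summand of a matrix which is UET need not be UET itself. However,
it must occur exactly as often as its transpose.

\begin{Proposition}\label{PropositionPairing}
If $T$ is UET, then
\begin{equation*}
  T\cong B_1\oplus\cdots\oplus B_r\oplus
  (A_1\oplus A_1^t)\oplus\cdots\oplus(A_s\oplus A_s^t)
\end{equation*}
for some $r,s\ge0$, where each $B_j$ is irreducible and UET, and each $A_j$ is
irreducible and not UET.
\end{Proposition}

\begin{proof}
By repeated splitting, $T\cong T_1\oplus\cdots\oplus T_k$ with every $T_j$
irreducible. For irreducible $A$, let $m(A)$ be the number of indices $j$ with
$T_j\cong A$. Separating block rows identifies $\Hom(A,\bigoplus_j T_j)$ with
$\bigoplus_j\Hom(A,T_j)$, so $m(A)=\dim\Hom(A,T)$ by Lemma~\ref{LemmaSchur}.

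Transposition respects direct sums and unitary equivalence, so it acts as an
involution on the equivalence classes of irreducible matrices. Moreover,
$Z\mapsto\overline{Z}$ is a conjugate-linear bijection from $\Hom(A,T)$ onto
$\Hom(A^t,T^t)$. Since $T^t\cong T$,
\begin{equation*}
  m(A)=\dim\Hom(A^t,T^t)=\dim\Hom(A^t,T)=m(A^t).
\end{equation*}
Thus, whenever $A\not\cong A^t$, the summands equivalent to $A$ can be paired
with those equivalent to $A^t$. The remaining summands are UET.
\end{proof}

The size bound for type III comes from a well-known fact (see
\cite[Lem.~2.4]{GT} and the references given there).

\begin{Lemma}\label{Lemma2x2}
Matrices of size $1\times1$ or $2\times2$ are UECSM.
\end{Lemma}

\begin{proof}
Only the $2\times2$ case needs proof. Write the matrix as $H+iG$ with $H$ and $G$
Hermitian, and diagonalize $H$ unitarily. A further conjugation by a diagonal
unitary fixes $H$ and makes the off-diagonal entries of $G$ real. Both matrices
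are then symmetric.
\end{proof}

\section{SHMs of size at most $6$ are reducible}\label{SectionSmall}

Equip $\C^{2d}$ with the nondegenerate alternating bilinear form
$[x,y]=x^t\Omega y$. By \eqref{eq-SHM}, every SHM $S$ satisfies
\begin{equation}\label{eq-Rules}
  [x,Sx]=0, \qquad [Sx,y]=[x,Sy] \qquad (x,y\in\C^{2d}).
\end{equation}
For a subspace $\cL$, the space
$\cL^\circ=\{y: [x,y]=0 \text{ for all } x\in\cL\}$ has dimension $2d-\dim\cL$.
We call $\cL$ \emph{isotropic} if $\cL\subseteq\cL^\circ$. In that case
$\dim\cL\le d$, and equality forces $\cL=\cL^\circ$.

It is well known that the vectors $x,Sx,S^2x,\ldots$ span an isotropic subspace
when $S$ is an SHM (see, for instance, \cite{SS}). The next proof adapts this
observation to two matrices.

\begin{Proposition}\label{PropositionSmall}
If $d\le 3$, then any two SHMs $X,Y\in M_{2d}(\C)$ have a common invariant
subspace $\cL$ with $1\le\dim\cL\le d$. In particular, every SHM of size $2$, $4$
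or $6$ is reducible.
\end{Proposition}

\begin{proof}
After subtracting a multiple of $I$, we may assume that $X$ is singular. The
skew-symmetric matrix $\Omega X$ has even rank, so $\dim\ker X\ge 2$. A quadratic
form in two or more complex variables has a nontrivial zero, so there is a vector
$v\neq0$ with
\begin{equation*}
  Xv=0, \qquad [XYv,Y^2v]=0.
\end{equation*}
Put $w=Yv$ and
\begin{equation*}
  \cW=\spn\{v,w\}, \qquad \cL=\spn\{v,w,Xw,Yw\}.
\end{equation*}
By \eqref{eq-Rules} and the choice of $v$,
\begin{align*}
  [v,w]&=[v,Yv]=0, & [v,Xw]&=[Xv,w]=0, & [v,Yw]&=[w,w]=0,\\
  [w,Xw]&=0,       & [w,Yw]&=0,        & [Xw,Yw]&=0.
\end{align*}
Hence $\cL$ is isotropic, and $1\le\dim\cL\le d$.

Both $X$ and $Y$ map $\cW$ into $\cL$, so we are done if $\cL=\cW$. Suppose that
$\cL\ne\cW$. Then $\dim\cW=2$, since $w\in\C v$ would give $\cL=\cW=\C v$.
Therefore $3\le\dim\cL\le d\le 3$. It follows that $\cL=\cL^\circ$ and that
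$\cL=\cW+\C u$ for some $u$. Let $S$ be $X$ or $Y$. For $x\in\cW$, both $Sx$ and
$u$ lie in $\cL$, so
\begin{equation*}
  [x,Su]=[Sx,u]=0.
\end{equation*}
Since also $[u,Su]=0$, we have $Su\in\cL^\circ=\cL$. Thus $\cL$ is invariant
under $X$ and $Y$.

For the last assertion, apply this to an SHM $T$ and its adjoint. With $X=T$ and
$Y=T^*$, the subspace $\cL$ is \eqref{eq-FourVectors}.
\end{proof}

\section{Irreducible SHMs exist in every even size from $8$ on}

This section is not needed for Theorem~\ref{TheoremMain}. It shows that the bound
for type II is sharp. The result is \cite[Prop.~7.1]{GT}, where a different
example is used. Ours is built from two anticommuting quaternion units, written
as $2\times2$ matrices; compare \cite[Lem.~B.3]{vLW}.

\begin{Proposition}\label{PropositionExample}
For every $d\ge4$ there is an irreducible SHM in $M_{2d}(\C)$.
\end{Proposition}

\begin{proof}
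Let $E_{jk}$ be the matrix units of $M_d(\C)$, and put
$\Delta=\operatorname{diag}(1,2,\ldots,d)$,
\begin{equation*}
  A=i(E_{23}-E_{32})+\sum_{k=2}^d(E_{1k}+E_{k1}), \qquad B=i(E_{24}-E_{42}).
\end{equation*}
The matrices
\begin{equation*}
  H=\minimatrix{\Delta}{0}{0}{\Delta}, \qquad G=\minimatrix{A}{B}{B}{A^t}
\end{equation*}
are Hermitian SHMs, so $S=H+iG$ is an SHM. The orthogonal projection $P$ onto a
reducing subspace of $S$ commutes with $H$ and $G$. Reorder the standard basis as
$e_1,e_{d+1},e_2,e_{d+2},\ldots$. Then $H=I_2\oplus 2I_2\oplus\cdots\oplus dI_2$,
and the $2\times2$ blocks of $G$ include
\begin{equation*}
  G_{1k}=I_2\quad(2\le k\le d),\qquad
  G_{23}=\minimatrix{i}{0}{0}{-i},\qquad
  G_{24}=\minimatrix{0}{i}{i}{0}.
\end{equation*}
From $PH=HP$ we get $P=P_1\oplus\cdots\oplus P_d$, and from $PG=GP$ we get
$P_jG_{jk}=G_{jk}P_k$. Taking $j=1$ shows that all the $P_k$ are equal. Their
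common value commutes with $G_{23}$ and $G_{24}$, so it is scalar. Hence $P$ is
$0$ or $I$.
\end{proof}

\section{Proof of Theorem \ref{TheoremMain}}\label{SectionProof}

\subsection{Sufficiency}
Matrices of types I, II and III satisfy \eqref{eq-UET} with $U=I$, $U=\Omega$ and
$U=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$, respectively.
Being UET is preserved by direct sums and by unitary equivalence.

\subsection{Necessity}
Let $T$ be UET, and decompose it as in Proposition~\ref{PropositionPairing}. By
Proposition~\ref{PropositionDichotomy}, each $B_j$ is unitarily equivalent to a
matrix of type I or II. Each $A_j$ fails to be UET, so it is neither UECSM nor
UESHM by Lemma~\ref{LemmaSigns}. Thus $A_j\oplus A_j^t$ has type III.

\subsection{Sizes and disjointness}
A matrix of type II has even size, which is at least $8$ by
Proposition~\ref{PropositionSmall}. If $A\oplus A^t$ has type III, then $A$ has
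size at least $3$ by Lemma~\ref{Lemma2x2}, so $A\oplus A^t$ has size at least
$6$. Finally, matrices of type III are reducible while those of types I and II
are not, and no matrix of type I is unitarily equivalent to one of type II by
Proposition~\ref{PropositionDichotomy}. \qed

\end{document}
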